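\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\Ri}{\mathcal R}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Self-similar solutions with data of locally finite energy]
{Forward self-similar solutions of the Navier--Stokes equations in $\R^n$
with data of locally finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

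\begin{abstract}
We study forward self-similar solutions of the Navier--Stokes equations with
data $u_0=\sigma(x/|x|)/|x|$, where $\sigma$ is only square integrable. In
every dimension $n\ge3$, and without any smallness, we construct a solution
that is smooth for $t>0$ and attains $u_0$ strongly in $L^2_{\rm loc}$,
provided the radial component of $\sigma$ is bounded below and lies in
$L^2\log\log L$. Nothing beyond $L^2$ is required of the tangential part. The
main tool is an almost monotone quantity, built from truncations of the
Bernoulli function, which bounds the local energy without estimating the cubic
energy flux. We then show that for $n\ge6$ the a priori estimate is false
without a restriction on the inward velocity. There are smooth axisymmetric
data that tend to zero in $L^q(\Sp)$ for every $q<\frac{n-1}2$, while all their
axisymmetric classical profiles diverge in the sense of distributions.
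\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{NS}
\left.\begin{aligned}
u_t+u\cdot\nabla u-\Delta u+\nabla p&=0\\ \dv u&=0
\end{aligned}\right\}\quad\text{in }\R^n\times(0,\infty),
\qquad u(\cdot,0)=u_0,
\end{equation}
with $n\ge3$ and unit viscosity. A solution is \emph{forward self-similar} if it
is unchanged by the scaling $u\mapsto\mu u(\mu x,\mu^2t)$,
$p\mapsto\mu^2p(\mu x,\mu^2t)$. In that case
\begin{equation}\label{ss}
u(x,t)=\frac1{\sqrt t}U\Big(\frac x{\sqrt t}\Big),\qquad
p(x,t)=\frac1tP\Big(\frac x{\sqrt t}\Big),\qquad
u_0(x)=\frac{\sigma(x/|x|)}{|x|},
\end{equation}
and the profile solves the Leray system
\begin{equation}\label{Leray}
\mathcal LU+U\cdot\nabla U+\nabla P=0,\qquad\dv U=0,\qquad
\mathcal L:=-\Delta-\tfrac12y\cdot\nabla-\tfrac12 .
\end{equation}

Large solutions were first constructed by Jia and \v Sver\'ak \cite{JS}, for
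$n=3$ and H\"older continuous $\sigma$. Korobkov and Tsai \cite{KT} gave another
construction, which also works in a half-space. The three-dimensional theory
was extended to $u_0\in L^{3,\infty}$ by Bradshaw and Tsai \cite{BT1}, and to
$u_0\in L^2_{\rm loc}$ by Chae and Wolf \cite{CW} and Bradshaw and Tsai
\cite{BT2}. For $n=2$ we refer to \cite{AGKR,GLX}.

In higher dimensions, Lai, Miao and Zheng \cite{LMZ} obtained weak solutions for
$3\le n\le5$ and $\sigma\in W^{1,\infty}(\Sp)$, and proved their smoothness and
decay for $n=4$. Lai, Zhang and Zheng \cite{LZZ} then constructed smooth
solutions in all dimensions $n\ge5$ for smooth $\sigma$, and noted that
$\sigma\in C^3$ is enough. Both papers perturb a background profile that
decays like $|y|^{-1}$.

We ask how much of this theory survives for data of locally finite energy, that
is, for $\sigma\in L^2(\Sp)$. The answer depends on the radial component
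\[
g:=x\cdot u_0(x),
\]
which is homogeneous of degree zero and is negative where the fluid moves
towards the origin.

\subsection{Existence and regularity for all $n\ge3$}
For $\sigma\in L^2$ the heat profile $U_0=e^\Delta u_0$ need not be small at
infinity, so we cannot perturb it. The usual local energy method is not
available either, since in high dimensions the energy does not control the
cubic flux. We work instead with the Bernoulli function
\[
H=\Phi-\tfrac12y\cdot U,\qquad\Phi=\tfrac12|U|^2+P .
\]
With $W=U-\frac12y$ and $\Omega_{ij}=\partial_jU_i-\partial_iU_j$, it satisfies
\begin{equation}\label{Bern}
-\Delta H+W\cdot\nabla H=-\tfrac12|\Omega|^2 .
\end{equation}
The backward analogue of \eqref{Bern} is due to Ne\v cas, R\r u\v zi\v cka and
\v Sver\'ak \cite{NRS}. The maximum principle for $H$ was applied to forward
solutions in \cite{AGKR} and \cite{LZZ}.

Our starting point is that the local energy identity is the sum of two
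identities. One is \eqref{Bern}. The other is a weighted form of the pressure
equation, of the kind used for steady flows by Frehse and R\r u\v zi\v cka
\cite{FR1} and Struwe \cite{St}. Only the first contains the cubic flux, and
there we may replace $H$ by a convex truncation from below. If $H$ is bounded
above, the truncated flux is almost cancelled by a positive term in the second
identity. This gives our first result.

\begin{theorem}\label{thmA}
Let $n\ge3$, and let $u_0=\sigma(x/|x|)/|x|$ be divergence free, with
$\sigma\in L^2(\Sp)$. Assume that, for some $M>0$,
\begin{equation}\label{hyp}
g\ge-M\qquad\text{and}\qquad\int_{\Sp}g^2\log\log(3+|g|)<\infty .
\end{equation}
Then \eqref{NS} has a forward self-similar solution
$(u,p)\in C^\infty(\R^n\times(0,\infty))$ with the following properties.
\begin{itemize}
\item[(i)] $u(t)\to u_0$ strongly in $L^2_{\rm loc}(\R^n)$ as $t\to0$, and
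\[
\sup_{t>0}\sup_{R>0}R^{2-n}\int_{B_R}|u(x,t)|^2\dd x<\infty .
\]
\item[(ii)] $p=\sum R_iR_j(u_iu_j)$, Duhamel's formula holds, and $H\le M/2$.
\item[(iii)] Every orthogonal symmetry of $u_0$ is a symmetry of $u$.
\item[(iv)] If $\sigma\in L^\infty(\Sp)$, then, with $C=C(n,\|\sigma\|_{L^\infty})$,
\[
|u(x,t)|\le\frac C{|x|+\sqrt t},\qquad
|u(x,t)-e^{t\Delta}u_0(x)|\le\frac{C\sqrt t}{(|x|+\sqrt t)^2}.
\]
\end{itemize}
The supremum in {\rm(i)} and, for each $k$ and $R$, the norm $\|U\|_{C^k(B_R)}$
are bounded in terms of $n$, $M$, $\|\sigma\|_{L^2}$ and the integral in
\eqref{hyp}.
\end{theorem}

\begin{remark}
Condition \eqref{hyp} holds for every bounded $\sigma$, hence for all the data
of \cite{LMZ,LZZ}. It also holds if we add an arbitrary divergence-free tangent
field in $L^2(\Sp)$. In particular $u_0$ need not lie in $L^q_{\rm loc}$ for
any $q>2$.
\end{remark}

\subsection{Failure of the a priori estimate for $n\ge6$}
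One would like to drop \eqref{hyp} and bound the local energy by
$\|\sigma\|_{L^2}$ alone, as for $n=3$. The following picture suggests an
obstruction. Take an inward jet, with $g\approx-L^2$ on a spherical cap of
radius $\delta/L$. The fluid at distance $L$ has speed $L$, so it reaches the
origin in unit time. The jet has width $\delta$ there, so it should survive
viscosity if $\delta$ is large. On the other hand
$\|\sigma\|_{L^q}\approx L^{2-(n-1)/q}$, which is small for $q<\frac{n-1}2$.

Our second result shows that this obstruction is real. For smooth $\sigma$, a
\emph{classical profile} is the profile of a self-similar mild solution with
$|U(y)|\le C(1+|y|)^{-1}$; see Definition \ref{def}. \emph{Axisymmetric} means
equivariant under the group $O(n-1)$ that fixes $e_n$.

\begin{theorem}\label{thmB}
Let $n\ge6$. There are $c,L_0>0$ and divergence-free axisymmetric data
$\sigma_L(x/|x|)/|x|$, $L\ge L_0$, with $\sigma_L\in C^\infty(\Sp)$, such that
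\[
\sup_L\|\sigma_L\|_{L^{(n-1)/2}}<\infty,\qquad
\lim_{L\to\infty}\|\sigma_L\|_{L^q}=0\quad\text{for }1\le q<\tfrac{n-1}2,
\]
and such that the following holds. Each $\sigma_L$ has an axisymmetric
classical profile, and every such profile satisfies
\[
-\int_{B_1}U\cdot e_n\dd y\ \ge\ cL^{1/n}.
\]
\end{theorem}

\begin{remark}
Since $\frac{n-1}2>2$, both $\|\sigma_L\|_{L^2}$ and the integral in \eqref{hyp}
tend to zero. So for $n\ge6$ the bounds of Theorem \ref{thmA} cannot be made
independent of $M$. Moreover, no local norm of classical profiles is controlled
by $\|\sigma\|_{L^q}$ when $q\le\frac{n-1}2$.
\end{remark}

\begin{remark}
Theorem \ref{thmB} disproves the a priori estimate. It does not exhibit a
fixed $L^2$ datum without any self-similar solution, and we do not decide
whether one exists. We also do not know whether the factor $\log\log$ in
\eqref{hyp} is needed. Theorem \ref{thmA} does not assert that $\nabla u$ is
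square integrable up to $t=0$.
\end{remark}

\paragraph{\bf Notations}
We write $\jap y=(1+|y|^2)^{1/2}$ and $B_R=B_R(0)$. The measure on $\Sp$ has
mass one, and all data are divergence free. The heat kernel is $G_s$, the Leray
projection is $\mathbb P$, the Riesz transforms are $R_i$, and
$\Ri F=\sum R_iR_jF_{ij}$. The space $X_\alpha$ has the norm
$\|F\|_{X_\alpha}=\|\jap y^\alpha F\|_{L^\infty}$. We put
\[
E_r=E_r(U)=\sup_{R\ge r}R^{2-n}\int_{B_R}|U|^2\dd y .
\]
Finally, $\chi$ is a fixed smooth nonincreasing function with $\chi=1$ on
$(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

\section{Preliminary}

We use the following facts from \cite{Stein}. The operator $\Ri$ is bounded on
$L^q$ for $1<q<\infty$ and is of weak type $(1,1)$. Both $\Ri$ and the maximal
operator $\mathcal M$ are bounded on $L^2(\jap y^\beta\dd y)$ for $|\beta|<n$.

\subsection{The pressure and Gaussian averages}
In this subsection $U$ is a smooth divergence-free field with $U,\nabla U$
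bounded and $E_1<\infty$. We put $P=\Ri(U\otimes U)$ and
$\Phi=\frac12|U|^2+P$. The kernel of $\Ri$ is $O(|y|^{-n})$, so
\begin{equation}\label{tail}
|P-\Ri(\mathbf 1_{B_{2R}}U\otimes U)|\le CE_RR^{-2}\quad\text{in }B_R .
\end{equation}
For $a\in\R^n$ and $s>0$ let $[f]=[f]_{a,s}=\int f(y)G_s(y-a)\dd y$, and set
\[
\E(a,s)=\tfrac s2[|U|^2],\qquad
A(a,s)=\tfrac14\big[((y-a)\cdot U)^2\big],\qquad\Pi(a,s)=-s[P].
\]
We omit $a$ when it is fixed. Note that $\E=\Pi+s[\Phi]$, and that
$[(y-a)\cdot U]=0$ because $\dv U=0$. Summing over dyadic shells gives
\begin{equation}\label{compare}
\begin{gathered}
r^{2-n}\int_{B_r(a)}|U|^2\le C\E(a,r^2),\\
\E(a,s)+A(a,s)\le C\sup_{r\ge\sqrt s}r^{2-n}\int_{B_r(a)}|U|^2 .
\end{gathered}
\end{equation}
The first two formulas below are Gaussian versions of the weighted pressure
identities in \cite{FR1,St}.

\begin{lemma}
For every centre $a$ and $0<s\le s_0$,
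\begin{gather}
\Pi(s)=s\int_s^\infty(\E-A)\frac{\dd\tau}{\tau^2},\qquad
\Pi'(s)=\frac{A(s)}s-[\Phi]_s,\label{Pi}\\
\E(s)+\int_s^{s_0}A\frac{\dd\tau}\tau
=\Pi(s_0)+s[\Phi]_s+\int_s^{s_0}[\Phi]_\tau\dd\tau .\label{FR}
\end{gather}
Moreover, for every $K>0$,
\begin{equation}\label{weak}
\big[\min(|\Phi|,K)^2\big]_{0,s}\le CKE_{\sqrt s}/s .
\end{equation}
\end{lemma}

\begin{proof}
Testing $-\Delta P=\partial_i\partial_j(U_iU_j)$ with $G_s(\cdot-a)$ gives
$\partial_s[P]=(\E-A)/s^2$. Since $|R_iR_jG_s|\le C(|y|+\sqrt s)^{-n}$, we have
$[P]\to0$ as $s\to\infty$. This proves \eqref{Pi}, and \eqref{FR} follows by
integration.

Let $R\ge\sqrt s$. The weak $(1,1)$ bound and \eqref{tail} give
$|B_R\cap\{|\Phi|>h\}|\le CE_{\sqrt s}R^{n-2}/h$ for all $h>0$. Hence
$\int_{B_R}\min(|\Phi|,K)^2\le CKE_{\sqrt s}R^{n-2}$. Summing over dyadic
shells, we obtain \eqref{weak}.
\end{proof}

\subsection{Useful lemmas}
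The first lemma is Hedberg's interpolation argument \cite{He}.

\begin{lemma}\label{hedberg}
Let $V\in W^{1,1}_{\rm loc}(\R^n)$ be continuous. If
$\int_{B_r(y)}|V|^2\le b^2r^{n-2}$ for all $r>0$, then
$|V(y)|^2\le Cb\,\mathcal M(\nabla V)(y)$.
\end{lemma}

\begin{proof}
Comparing $V(y)$ with its mean over $B_r(y)$ gives
$|V(y)|\le Cb/r+Cr\mathcal M(\nabla V)(y)$. Now minimize in $r$.
\end{proof}

The second is a Liouville counterpart of the head-pressure regularity criteria
of Frehse and R\r u\v zi\v cka \cite{FR1,FR2}. We give a direct proof.

\begin{lemma}\label{liouville}
Let $U$ be a smooth bounded divergence-free field with
$\int_{B_r(a)}|U|^2\le C_0r^{n-2}$ for all $a$ and $r$. Suppose that
$-\Delta U+U\cdot\nabla U+\nabla P=0$ with $P=\Ri(U\otimes U)$, and that
$\Phi\le0$. Then $U=0$.
\end{lemma}

\begin{proof}
By \eqref{tail}, applied at every centre, and interior elliptic estimates, $P$
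and $\nabla U$ are bounded. Take $a=0$. Then $\Pi(0+)=0$, and \eqref{Pi} shows
that $\Pi\le C$ and $\Pi'\ge[|\Phi|]$. Integrating in $s$ gives
$\int|\Phi||y|^{2-n}\dd y<\infty$. Let $U_R=RU(R\,\cdot)$, with head pressure
$\Phi_R$ and vorticity $\Omega_R$. It follows that $\Phi_R\to0$ in
$L^1_{\rm loc}$ as $R\to\infty$.

We have $(-\Delta+U_R\cdot\nabla)\Phi_R=-\frac12|\Omega_R|^2$. So
$h=(R^{-1}-\Phi_R)^{1/2}$ satisfies
$(-\Delta+U_R\cdot\nabla)h\ge|\Omega_R|^2/(4h)$. For $0\le\varphi\in C_c^\infty$
this gives
\[
\int\varphi\frac{|\Omega_R|^2}h\le4\int h\big(|\Delta\varphi|+|U_R||\nabla\varphi|\big)\to0,
\]
because $h\to0$ in $L^2_{\rm loc}$. By H\"older's inequality,
\[
\int\varphi|\Omega_R|^{4/3}\le\Big(\int\varphi\frac{|\Omega_R|^2}h\Big)^{2/3}
\Big(\int\varphi h^2\Big)^{1/3}\to0 .
\]
Since $\Delta U_R=\dv\Omega_R$, the family $U_R$ is bounded in
$W^{1,4/3}_{\rm loc}$. By Lemma \ref{hedberg}, applied to $\varphi U_R$, it is
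bounded in $L^{8/3}_{\rm loc}$. It is therefore precompact in $L^2_{\rm loc}$.
Every limit is harmonic, with energy at most $C_0r^{n-2}$ in $B_r$, and so
vanishes.

Thus $\E(s)\to0$ as $s\to\infty$, and \eqref{Pi} gives $\lim\Pi\le0$. As $\Pi$
is nondecreasing, we conclude that $\E\le\Pi\le0$.
\end{proof}

\section{Linear system}

\subsection{Pointwise estimate}
For a tensor field $F$ put
\[
\T F=-\int_0^1e^{(1-t)\Delta}\mathbb P\dv\Big(\frac1tF\Big(\frac\cdot{\sqrt t}\Big)\Big)\dd t .
\]
This is the profile of the Duhamel solution of the Stokes system with a
self-similar force. Hence $V=\T F$ solves, in the sense of distributions,
\begin{equation}\label{linear}
\mathcal LV+\nabla\Ri F=-\dv F,\qquad\dv V=0 .
\end{equation}
The kernel $O_t$ of $e^{t\Delta}\mathbb P\dv$ obeys the classical bounds
\begin{equation}\label{oseen}
|\nabla^jO_t(x)|\le C_j(|x|+\sqrt t)^{-n-1-j}.
\end{equation}

\begin{lemma}\label{lemT}
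For $0<\alpha<n$ we have
$\|\T F\|_{X_\alpha}+\|\T F\|_{C^{1/2}(\R^n)}\le C\|F\|_{X_\alpha}$. Also
$\|U_0\|_{X_1}\le C\|\sigma\|_{L^\infty}$.
\end{lemma}

\begin{proof}
We have
$t^{-1}|F(x/\sqrt t)|\le C\|F\|_{X_\alpha}t^{\alpha/2-1}(|x|+\sqrt t)^{-\alpha}$.
Split the convolution at $|x|=|y|/2$, and use that $t$ or $1-t$ is at least
$\frac12$. For $j=0,1$ we get
\[
\int|\nabla^jO_{1-t}(y-x)|(|x|+\sqrt t)^{-\alpha}\dd x
\le C(1-t)^{-(1+j)/2}\jap y^{-\alpha}.
\]
So the integrand of $\T F$ has $X_\alpha$ norm and, by interpolation, $C^{1/2}$
norm at most $C\|F\|_{X_\alpha}t^{\alpha/2-1}(1-t)^{-3/4}$. This is integrable.
The same splitting gives the bound for $U_0$.
\end{proof}

\subsection{Classical profiles}

\begin{definition}\label{def}
Let $\sigma\in C^\infty(\Sp)$. A \emph{classical profile} is a field
$U\in X_1$ such that $U=U_0+\T(U\otimes U)$. We set $P=\Ri(U\otimes U)$ and
define $u$ by \eqref{ss}.
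\end{definition}

\begin{lemma}\label{classical}
Let $U$ be a classical profile.
\begin{itemize}
\item[(i)] $(U,P)$ is a smooth solution of \eqref{Leray} with bounded
derivatives, and $\|\nabla U\|_{L^\infty}\le C(1+\|U\|_{L^\infty})^2$.
\item[(ii)] $u(t)\to u_0$ in $C^1_{\rm loc}(\R^n\setminus\{0\})$ as $t\to0$.
\item[(iii)] $H+g/2\to0$ as $|y|\to\infty$, and $H\le\frac12\max(-g)$.
\item[(iv)] For $\varphi\in C_c^\infty(\R^n;\R^n)$ and $0<t\le1$,
\[
\Big|\int(u(t)-u_0)\cdot\varphi\dd x\Big|\le C_\varphi\,t\,(1+E_{1/\sqrt t}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) A bounded mild solution $\tilde u$ is smooth and satisfies
$t^{k/2}\|\nabla^k\tilde u(t)\|_{L^\infty}\le C_k\|\tilde u(0)\|_{L^\infty}$ for
$t\le c_k\|\tilde u(0)\|_{L^\infty}^{-2}$; see \cite[Section 4]{KNSS}. Apply
this to $\tilde u(t)=u(1+t)$. Since $P\in L^n$, interior estimates for the
pressure equation show that $P$ has bounded derivatives and tends to zero at
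infinity.

(ii) Let $\varphi\in C_c^\infty(\R^n\setminus\{0\})$. Since $|u|\le C/|x|$,
\eqref{oseen} shows that the Duhamel integral of $(1-\varphi)u\otimes u$ is
$O(t)$ in $C^1$, locally in the interior of $\{\varphi=1\}$. For $t\le1$,
convolution with $O_t$ maps $L^\infty$ to $C^{1/2}$, and $C^{1/2}$ to $C^1$,
with norm at most $Ct^{-3/4}$. Hence $u(t)$ is bounded in
$C^{1/2}_{\rm loc}(\R^n\setminus\{0\})$, and then
$u(t)-e^{t\Delta}u_0=O(t^{1/4})$ in $C^1_{\rm loc}(\R^n\setminus\{0\})$.

(iii) The limit follows from (ii) and the decay of $U$ and $P$. With
$\tilde P=P-|y|^2/8$, system \eqref{Leray} reads
\begin{equation}\label{Weq}
-\Delta W+W\cdot\nabla W+\nabla\tilde P=0,\qquad\dv W=-n/2,
\end{equation}
and $H=\frac12|W|^2+\tilde P$. Multiply \eqref{Weq} by $W$ and add
$-\Delta\tilde P=\partial_iW_j\partial_jW_i$. This gives \eqref{Bern}, and the
maximum principle applies.

(iv) We have
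$\frac{\mathrm d}{\mathrm d\tau}\int u\cdot\varphi
=\int(u\cdot\Delta\varphi+u\otimes u:\nabla\mathbb P\varphi)$ and
$|\nabla\mathbb P\varphi|\le C\jap x^{-n-1}$. It remains to note that
$\int_{B_R}|u(\tau)|^2\le E_{1/\sqrt t}R^{n-2}$ for $R\ge1$ and $\tau\le t$.
\end{proof}

\section{Leray system: energy estimate, regularity, decay and existence}

\subsection{Energy estimate}
In this subsection the centre is $a=0$. We put
\[
\E_\infty=\tfrac12\int|u_0|^2G_1\dd x=c_n\|\sigma\|_{L^2}^2 .
\]
By scaling,
\begin{equation}\label{scaleE}
\E(s)=\tfrac12\int|u(x,1/s)|^2G_1(x)\dd x,
\end{equation}
so $\E(s)\to\E_\infty$ as $s\to\infty$ for a classical profile.

\begin{proposition}\label{energy}
Let $U$ be a classical profile with $g\ge-M$. Let
$K:[s_0,\infty)\to[M,\infty)$ be continuous, nondecreasing and unbounded, with
$K(s)\le s/3$ and
\[
\eta:=\int_{s_0}^\infty\Big(\frac{K(s)}s\Big)^{1/2}\frac{\dd s}s<\infty .
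\]
Define
\[
d_s(h)=\frac1s\int_{K(s)}^{K(s)+s}(-h-k)_+\dd k\quad(s\ge s_0),\qquad
d_s=d_{s_0}\quad(0<s<s_0),
\]
and $D(h)=\int_0^\infty d_s(h)\dd s$. Then, with $C=C(n)$,
\begin{equation}\label{mainest}
(1-C\eta)\sup_{s\ge s_0}\E(s)\le\E_\infty+\int_{\Sp}D(-g/2).
\end{equation}
\end{proposition}

\begin{proof}
Put $v=\frac12y\cdot U$. Then $H=\Phi-v$, $[H]=[\Phi]$ and $A=[v^2]$.
Integration by parts gives
\[
[\Delta f]=\partial_s[f],\qquad[y\cdot\nabla f]=2s\,\partial_s[f],\qquad
[U\cdot\nabla f]=[vf]/s .
\]
If $F$ is convex and nondecreasing, then $(-\Delta+W\cdot\nabla)F(H)\le0$ by
\eqref{Bern}. Therefore
\begin{equation}\label{entropy}
\partial_s[F(H)]\ge\frac{[vF(H)]}{s(1+s)} .
\end{equation}
We apply this to
\[
F(h,s)=\int_0^s\big(h+d_\tau(h)\big)\dd\tau,\qquad s\ge s_0 .
\]
For $\tau\le s$, the function $h+d_\tau(h)$ is an average of the functions
$\max(h,-k)$ with $0<k\le4s/3$. Hence $F(\cdot,s)$ is convex and nondecreasing,
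and
\[
\frac{F(H,s)}{1+s}=\kappa H,\qquad0\le\kappa=\kappa(y,s)\le1,\qquad
\kappa H\ge-\tfrac43s .
\]
Consider
\[
J(s)=\Pi(s)+[F(H,s)]_s=\E(s)+\Big[\int_0^sd_\tau(H)\dd\tau\Big]_s\ \ge\ \E(s).
\]
Since $H$ is bounded and $K$ is not, $d_\tau(H)\equiv0$ for large $\tau$. By
Lemma \ref{classical}(iii), $J(s)$ tends to the right side of \eqref{mainest}
as $s\to\infty$. By \eqref{Pi} and \eqref{entropy},
\begin{equation}\label{Jprime}
sJ'(s)\ge\big[v^2+\kappa vH+s\,d_s(H)\big].
\end{equation}
We claim that, pointwise and with $K=K(s)$,
\begin{equation}\label{pointwise}
v^2+\kappa vH+s\,d_s(H)\ge-|v|\min(|\Phi|,4K).
\end{equation}

\noindent\textbf{Case 1:} $H\le-4K$. Here
\[
s\,d_s(H)\ge\tfrac12\min(|H|-K,s)^2\ge\tfrac9{32}\min\big(|H|,\tfrac43s\big)^2
\ge\tfrac14(\kappa H)^2 .
\]
So the left side of \eqref{pointwise} is at least $(v+\kappa H/2)^2\ge0$.

\noindent\textbf{Case 2:} $H>-4K$. Then $|H|\le4K$, because $H\le M/2$. We may
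assume that $v^2+\kappa vH<0$, which forces $vH<0$ and $|v|<|H|$. Hence
$|\Phi|=|H+v|\le4K$ and $v^2+\kappa vH\ge v^2+vH=v\Phi$. This proves
\eqref{pointwise}.

Now \eqref{Jprime}, the Cauchy--Schwarz inequality, \eqref{weak} and
\eqref{compare} give
\[
sJ'(s)\ge-A^{1/2}\big[\min(|\Phi|,4K)^2\big]^{1/2}
\ge-C\Big(\frac{K(s)}s\Big)^{1/2}\sup_{\tau\ge s_0}\E(\tau).
\]
The supremum is finite because $U\in X_1$. Integrating from any $s\ge s_0$ to
$\infty$, we obtain \eqref{mainest}.
\end{proof}

\begin{corollary}\label{cor}
Let $U$ be a classical profile with $g\ge-M$.
\begin{itemize}
\item[(i)] Let $K(s)=s/\log^3s$, and let $s_0\ge e^3$ satisfy $K(s_0)\ge M$.
Then \eqref{mainest} holds with $\eta=2(\log s_0)^{-1/2}$. The function $D$ is
convex, and
\[
D(h)\le C(n)\,h^2\log\log(3+|h|)\,\mathbf 1_{\{h<-K(s_0)\}} .
\]
In particular $E_1$ is bounded in terms of $n$, $M$, $\|\sigma\|_{L^2}$ and the
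integral in \eqref{hyp}.
\item[(ii)] If $|g|\le\lambda$ and $\lambda\ge1$, then
$E_{\sqrt\lambda}\le C(n)\|\sigma\|_{L^2}^2$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) We have $d_s(h)\le\min(|h|,h^2/s)$. Also $d_s(h)=0$ if $h\ge-K(s_0)$ or if
$s\ge C|h|\log^3(3+|h|)$. Integration in $s$ gives the bound for $D$. For the
last claim, choose $s_0$ with $C\eta\le\frac12$ and use \eqref{compare}.

(ii) Take $M=\lambda$, $K(s)=\sqrt{\lambda s}$, and $s_0$ a large multiple of
$\lambda$. Then $\eta=4(\lambda/s_0)^{1/4}$ is small and $D(-g/2)=0$.
\end{proof}

\subsection{Regularity}

\begin{lemma}\label{morrey}
Let $U$ be a classical profile with $g\ge-M$. For all $a\in\R^n$ and $s_0>0$,
\[
\sup_{s\le s_0}\E(a,s)\le2s_0\int_{s_0}^\infty\E(a,\tau)\frac{\dd\tau}{\tau^2}
+2(M+|a|^2)s_0 .
\]
\end{lemma}

\begin{proof}
Call the left side $\E^*$; it is finite. Since $H\le M$ and
$[(y-a)\cdot U]=0$,
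\begin{equation}\label{Phibound}
[\Phi]_{a,s}\le M+\tfrac12a\cdot[U]_{a,s}.
\end{equation}
Also $|[U]_{a,s}|\le(2\E^*/s)^{1/2}$ for $s\le s_0$. So \eqref{FR} gives
$\E^*\le\Pi(s_0)+Ms_0+|a|(2s_0\E^*)^{1/2}$. We conclude by Young's inequality
and \eqref{Pi}.
\end{proof}

\begin{proposition}\label{regular}
If $U$ is a classical profile with $g\ge-M$ and $E_1\le E$, then
$\|(U,P)\|_{C^k(B_R)}\le C(n,k,R,M,E)$ for all $k$ and $R$.
\end{proposition}

\begin{proof}
It is enough to bound $U$ locally in $L^\infty$. Indeed, \eqref{tail} then
bounds $P$ in $L^q_{\rm loc}$ for all $q<\infty$, and interior estimates for
\eqref{Leray} and for the pressure equation bound all derivatives.

Suppose that $\sup_{B_R}|U_j|\to\infty$ along a sequence of such profiles. Let
$y_j$ maximize $(2R-|y|)|U_j(y)|$ in $B_{2R}$, and put
\[
\Lambda_j=|U_j(y_j)|,\qquad V_j(x)=\Lambda_j^{-1}U_j(y_j+x/\Lambda_j),\qquad
Q_j=\Ri(V_j\otimes V_j).
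\]
Then $\Lambda_j\to\infty$, $|V_j(0)|=1$, and $|V_j|\le2$ on balls that exhaust
$\R^n$. Lemma \ref{morrey} with $s_0=1$ and \eqref{compare} give
$\int_{B_r(a)}|V_j|^2\le Cr^{n-2}$ for all $r>0$ and $|a|\le\Lambda_j$.
Moreover,
\[
-\Delta V_j+\dv(V_j\otimes V_j)+\nabla Q_j
=\frac1{2\Lambda_j^2}\big(V_j+(\Lambda_jy_j+x)\cdot\nabla V_j\big).
\]
By the argument of the first paragraph, a subsequence converges in
$C^\infty_{\rm loc}$ to a steady solution $(V,Q)$. We have $Q=\Ri(V\otimes V)$
by \eqref{tail}. The bound $H_j\le M$ gives
$\frac12|V_j|^2+Q_j\le C/\Lambda_j$ on each compact set for large $j$. Hence
$V=0$ by Lemma \ref{liouville}, which contradicts $|V(0)|=1$.
\end{proof}

\subsection{Decay estimate for bounded data}
To apply degree theory we need a uniform bound in $X_1$. Steps 2 and 3 below
follow the strategy of \cite{LZZ}, where a Morrey bound of order
$\jap y^{2-4/n}$ is combined with weighted energy estimates. We use a different
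background profile, so that only $\|\sigma\|_{L^\infty}$ enters.

\begin{proposition}\label{decay}
If $U$ is a classical profile with $\|\sigma\|_{L^\infty}\le M$, then
\[
\|U\|_{X_1}+\|U-U_0\|_{X_2}\le C(n,M).
\]
\end{proposition}

\begin{proof}
Constants depend only on $n$ and $M$. By Corollary \ref{cor} and Proposition
\ref{regular}, $U$ is uniformly bounded on each ball. We write
$|f|_k^2=\int|f|^2\jap y^k\dd y$.

\noindent\textbf{Step 1: the remainder.} By Lemma \ref{lemT} and the
contraction principle, for large $R_0=R_0(n,M)$ the equation
$Y=U_0+\T(\mathbf 1_{\{|y|>R_0\}}Y\otimes Y)$ has a solution with
$\|Y\|_{X_1}\le C$. Then $V=U-Y$ satisfies
\[
V=\T(V\otimes V+F),\qquad
F=Y\otimes V+V\otimes Y+\mathbf 1_{B_{R_0}}Y\otimes Y .
\]
Repeated use of Lemma \ref{lemT} shows that $V\in X_\alpha$ for all $\alpha<n$,
so far without a uniform bound. Hence $|V|_{n-1}<\infty$. Also
$V\in H^1_{\rm loc}$ by \eqref{linear}.

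Let $k\in\{0,n-1\}$. Test \eqref{linear} with $V\jap y^k\chi(|y|/R)^2$ and let
$R\to\infty$. Using $y\cdot\nabla\jap y^k\ge0$ and the weighted bound for
$\Ri$, we get
\begin{equation}\label{wen}
|\nabla V|_k^2+\tfrac{n-2}4|V|_k^2\le C|F|_k\big(|\nabla V|_k+|V|_k\big)
+Ck\big(|V|_{k-2}^2+|V\otimes V|_{k-2}|V|_k\big).
\end{equation}
Since $|Y|\le C\jap y^{-1}$ and $V$ is uniformly bounded on each ball,
$|F|_k\le\varepsilon|V|_k+C_\varepsilon$ for every $\varepsilon>0$. Taking $k=0$
gives $\|V\|_{H^1}\le C$.

\noindent\textbf{Step 2: a weighted bound.} Step 1 implies
$\E(a,\tau)\le C(1+\tau^{1-n/2})$. Lemma \ref{morrey} with $s_0=\jap a^{-4/n}$
then gives $\E(a,s)\le C\jap a^{2-4/n}$ for all $s>0$. By Lemma \ref{hedberg},
$|V|^2\le C\jap y^{1-2/n}\mathcal M(\nabla V)$. So for $k=n-1$,
\[
|V\otimes V|_{k-2}\le C|\nabla V|_{k-4/n}\le\varepsilon|\nabla V|_k+C_\varepsilon,
\qquad|V|_{k-2}\le\varepsilon|V|_k+C_\varepsilon .
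\]
Now \eqref{wen} yields $|V|_{n-1}\le C$.

\noindent\textbf{Step 3: pointwise decay.} For $\tau\le1$ we now have
$\E(a,\tau)\le C(\tau+\tau^{1-n/2}\jap a^{1-n})$, and $\E(a,\tau)\le C$ for
$\tau\ge1$. Lemma \ref{morrey} with $s_0=\jap a^{-2-2/n}$ gives
$\E(a,s)\le C\jap a^{-2/n}$ for all $s\le1$. Put
$\Lambda=1+\|U\|_{L^\infty}$. By Lemma \ref{classical}(i),
\[
|U(a)|\le|[U]_{a,s}|+C\Lambda^2\sqrt s\le C\jap a^{-1/n}s^{-1/2}+C\Lambda^2\sqrt s .
\]
The choice $\sqrt s=\jap a^{-1/(2n)}/\Lambda$ gives
$|U(a)|\le C\Lambda\jap a^{-1/(2n)}$. Together with the bound on balls, this
shows that $\Lambda\le C$, and then $\|U\|_{X_{1/(2n)}}\le C$. Finally
$\|U-U_0\|_{X_{2\alpha}}\le C\|U\|_{X_\alpha}^2$ for $0<\alpha\le1$, and
finitely many iterations finish the proof.
\end{proof}

\subsection{Existence}

\begin{proposition}\label{exist}
Every smooth $\sigma$ has a classical profile that shares all the orthogonal
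symmetries of $\sigma$.
\end{proposition}

\begin{proof}
We work in the closed subspace of $X_1$ of fields with these symmetries. The
map $U\mapsto\T(U\otimes U)$ is continuous there. It is compact, since it sends
bounded sets to bounded subsets of $X_2\cap C^{1/2}$. By Proposition
\ref{decay}, the solutions of $U=\tau U_0+\T(U\otimes U)$, $0\le\tau\le1$, are
uniformly bounded. For $\tau=0$ the only solution is $U=0$, by Corollary
\ref{cor}(ii), and its index is $1$ because the map is quadratic. So the
Leray--Schauder degree at $\tau=1$ equals $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\varrho_j$ be a smooth nonnegative approximate identity on $SO(n)$,
invariant under conjugation by $O(n)$. Put
\[
\sigma_j(x)=\int_{SO(n)}\varrho_j(S)\,S^{-1}\sigma(Sx)\dd S .
\]
These data are smooth and divergence free, have the symmetries of $\sigma$, and
converge to $\sigma$ in $L^2$. The radial component $g_j$ is an average of
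rotations of $g$. Hence $g_j\ge-M$, and by Jensen's inequality
$\int D(-g_j/2)\le\int D(-g/2)$ for each function $D$ of Corollary
\ref{cor}(i).

Let $U_j$ be given by Proposition \ref{exist}. By Corollary \ref{cor}(i),
$E_1(U_j)$ is bounded. By Proposition \ref{regular}, a subsequence of
$(U_j,P_j)$ converges in $C^\infty_{\rm loc}$ to a solution $(U,P)$ of
\eqref{Leray}, and $\int_{B_R}|u_j(t)|^2\le CR^{n-2}$ for all $j,R,t$. This
gives the bound in (i), property (iii), the inequality $H\le M/2$, and the last
assertion of the theorem. The pressure formula follows from \eqref{tail}.

Fix $y$. In the integral that defines $\T(U_j\otimes U_j)(y)$, the regions
$t<\varepsilon$ and $|x|>1/\varepsilon$ contribute $O(\varepsilon)$ uniformly in
$j$, by \eqref{oseen}. On the remaining region $u_j\to u$ uniformly. So
$U=U_0+\T(U\otimes U)$, which is Duhamel's formula. Part (iv) follows from
Proposition \ref{decay}.

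It remains to prove that the datum is attained. Lemma \ref{classical}(iv)
passes to the limit, so $u(t)\rightharpoonup u_0$ weakly in $L^2(G_1\dd x)$ as
$t\to0$. By Fatou's lemma, $U$ satisfies \eqref{mainest}, with $K$ as in
Corollary \ref{cor}(i), for every large $s_0$. As $s_0\to\infty$ we have
$\eta\to0$, and $\int D(-g/2)\to0$ by \eqref{hyp} and dominated convergence.
Hence $\limsup_{s\to\infty}\E(s)\le\E_\infty$. In view of \eqref{scaleE}, the
convergence in $L^2(G_1\dd x)$ is strong.
\end{proof}

\section{Leray system with an inward jet for $n\ge6$}

We now prove Theorem \ref{thmB}. The jet carries vorticity of one sign inwards
at a fixed rate. We bound the amount of vorticity that can be stored along the
axis, and deduce that viscosity cannot remove it at that rate. A fixed fraction
must then leave a cone around the jet, and this forces a large velocity near
the origin.

\subsection{The data and the sign of the vorticity}
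Put $N=n-1$ and $m=n-2$. Write $y=(y',z)$ and $\rho=|y'|$, and let $\vartheta$
be the angle between $y$ and $e_n$. Double integrals are taken over the
half-plane $\rho>0$ with respect to $\mathrm d\rho\dd z$. Let
\[
\lambda=L^2,\qquad\theta=\delta/L,\qquad g=c_0-\lambda\chi(\vartheta/\theta),
\]
where $c_0\in(0,C\lambda\theta^N]$ is chosen so that $g$ has mean zero. The
number $\delta\ge2$ will be fixed later, and $L\ge L_0(\delta)$ is large.
Constants $C$ do not depend on $\delta$ or $L$, while $C_\delta$ may depend on
$\delta$.

Set $\sigma_L(x)=g(x)x-m\nabla_{\Sp}\Delta_{\Sp}^{-1}g$. The corresponding
$u_0$ is divergence free and axisymmetric. For $1<q<\infty$,
\[
\|\sigma_L\|_{L^q}\le C_q\|g\|_{L^q}\le C_q\lambda\theta^{N/q}
=C_q\delta^{N/q}L^{2-N/q}.
\]
This proves the assertions of Theorem \ref{thmB} about the data. An
axisymmetric classical profile exists by Proposition \ref{exist}. From now on
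$U=U_\rho e_\rho+U_ze_n$ is any such profile.

By Lemma \ref{classical}(iii), $H\le(\lambda-c_0)/2$. Since
$\lambda^2\theta^N=\delta^NL^{5-n}$, Corollary \ref{cor}(ii) and Lemma
\ref{morrey}, with $a=0$ and $s_0=L^{2/n}$, give
\begin{equation}\label{Er}
\begin{aligned}
E_r&\le C\lambda^2\theta^N\le C&&\text{for }r\ge L,\\
E_r&\le C_\delta\min\big(L^3r^{2-n},L^{2+2/n}\big)&&\text{for }r\le L .
\end{aligned}
\end{equation}
Let $\omega=\partial_\rho U_z-\partial_zU_\rho$. The vorticity of $u_0$ is
$\omega_0=|y|^{-2}g'(\vartheta)\ge0$. It is supported in
$\theta\le\vartheta\le2\theta$, and
\begin{equation}\label{om0}
\iint\omega_0\,h(z)=\lambda\int_0^\infty h(z)\frac{\dd z}z
\qquad\text{for }h\in C_c(0,\infty).
\end{equation}
The two components of \eqref{Weq} are
\begin{equation}\label{lamb}
\partial_\rho H=\omega W_z-\partial_z\omega,\qquad
\partial_zH=-\omega W_\rho+\partial_\rho\omega+m\omega/\rho .
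\end{equation}
Eliminating $H$, we obtain
\begin{equation}\label{vort}
\mathcal D\omega:=\partial_z^2\omega+\partial_\rho\Big(\partial_\rho\omega+\frac m\rho\omega\Big)
-\partial_\rho(W_\rho\omega)-\partial_z(W_z\omega)=0 .
\end{equation}
The formal adjoint of $\mathcal D$ is $\B+W\cdot\nabla$, where
$\B=\partial_z^2+\partial_\rho^2-\frac m\rho\partial_\rho$.

\begin{lemma}\label{sign}
We have $\omega\ge0$, and $[U_z]_{a,s}\le0$ for every $a$ on the axis.
Moreover,
\begin{equation}\label{I}
-\int_{B_1}U_z\dd y\ge c(n)I,\qquad\text{where }
I:=\sup_{r\ge1}r^{-n}\iint_{|y|\le r}\rho^N\omega .
\end{equation}
\end{lemma}

\begin{proof}
The function $\zeta=\omega/\rho$ is smooth and even in $\rho$. We regard it as
a function on $\R^{n+1}\times\R$ that is radial in the first variable. There
\eqref{vort} becomes a linear elliptic equation for $\zeta$, with principal
part $\Delta_{\R^{n+2}}$ and smooth coefficients.

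Let $\omega_-=\max(-\omega,0)$ and $\zeta_-=\omega_-/\rho$. By Kato's
inequality, $\mu=\mathcal D\omega_-$ is a nonnegative measure in $\rho>0$. Test
it with $\chi(|y|/Z)h(\rho)$, where $h=1-\chi(\rho/\varepsilon)$, and let
$\varepsilon\to0$. Since $\int(\rho h''-mh')\dd\rho=-N$, we find, for $Z$
large,
\[
\int\chi\Big(\frac{|y|}Z\Big)\dd\mu
+N\int\chi\Big(\frac{|z|}Z\Big)\zeta_-(0,z)\dd z
\le C\iint_{Z\le|y|\le2Z}\omega_- .
\]
The right side tends to zero as $Z\to\infty$, by Lemma \ref{classical}(ii) and
$\omega_0\ge0$. Thus $\mu=0$, and $\zeta_-=0$ on the axis. By the strong
maximum principle, either $\omega_-\equiv0$ or $\omega_->0$ throughout
$\rho>0$. In the second case $-\zeta$ is a nontrivial nonnegative solution in
$\R^{n+2}$ that vanishes on the axis, which is impossible. Hence $\omega\ge0$.

Let $\phi=-\rho^{-N}\int_0^\rho U_z(\tau,z)\tau^m\dd\tau$. Then
$U_z=-N\phi-\rho\partial_\rho\phi$ and $U_\rho=\rho\partial_z\phi$. Hence
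$-\Delta_{\R^{n+2}}\phi=\zeta\ge0$, and $\phi\to0$ at infinity. So $\phi$
dominates the Newtonian potential of $\zeta$. In particular $\phi\ge0$
everywhere and $\phi\ge cI$ for $|y|\le1$. The integral of $-U_z$ over the disc
$\{|y'|<\rho\}\times\{z\}$ is $|\mathbb S^m|\rho^N\phi(\rho,z)$. Both remaining
claims follow by superposition of such discs.
\end{proof}

\subsection{Upper bound for the circulation}
For $r\ge1$ put
\[
S_r=\{r\le z\le2r,\ \rho\le4r\},\qquad Q_r=\{r/2\le z\le4r,\ \rho\le8r\},\qquad
\epsilon_r=(L/r)^{4/N}.
\]
Fix $0\le\varphi\in C_c^\infty(\frac12,4)$ with $\varphi=1$ on $[1,2]$, and let
$f=f_r=\varphi(z/r)^4\chi(\rho/(4r))$. Then $f=1$ on $S_r$, and $f$ is supported
in $Q_r$.

\begin{lemma}\label{axis}
For $r\ge1$ and $0<b\le1$,
\[
\iint_{Q_r}\rho|U|^2\le Cr\big(\lambda r^2b^2+E_rb^{2-N}\big).
\]
\end{lemma}

\begin{proof}
The region $\rho\ge br$ contributes at most
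$C(br)^{1-m}E_rr^m=CrE_rb^{2-N}$. For the rest, let $a=z_0e_n$ with
$0\le z_0\le5r$, and let $s_0=(br)^2$. By \eqref{Phibound} and Lemma
\ref{sign}, $[\Phi]_{a,s}\le\lambda$. Letting $s\to0$ in \eqref{FR} gives
\begin{equation}\label{axis1}
\begin{aligned}
c\int_{B_{2br}(a)}\frac{((y-a)\cdot U)^2}{|y-a|^n}\dd y
&\le\int_0^{s_0}A\frac{\dd\tau}\tau\\
&\le\lambda s_0+s_0\int_{s_0}^\infty\E(a,\tau)\frac{\dd\tau}{\tau^2}.
\end{aligned}
\end{equation}
We integrate this in $z_0$. For $y\in Q_r$ with $\rho\le br$,
\[
\int_z^{z+\rho}\frac{(\rho U_\rho+(z-z_0)U_z)^2}{(2\rho)^n}\dd z_0\ge c\rho^{1-m}|U|^2 .
\]
So the integrated left side of \eqref{axis1} controls
$\iint_{Q_r\cap\{\rho\le br\}}\rho|U|^2$. On the right side,
$\E(a,\tau)\le CE_r$ for $\tau\ge r^2$. For $\tau\le r^2$ we have
$\int_0^{5r}G_\tau(y-a)\dd z_0\le C\tau^{-N/2}e^{-|y|^2/(32r^2)}$, and hence
$\int_0^{5r}\E(a,\tau)\dd z_0\le CrE_r(r^2/\tau)^{(N-2)/2}$. The lemma follows.
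\end{proof}

The next proof uses the fact that vorticity of one sign moves in a definite
direction along the axis. For the Euler equations, this fact underlies the
monotonicity of the axial moment in \cite{CJ,GMT}.

\begin{lemma}\label{circ}
We have
\begin{align}
\iint\frac zrf_r\,\omega&\le\lambda\Big(\int\varphi^4+C\epsilon_r\Big),\qquad
\iint_{Q_r}\omega\le C\lambda&&\text{for }r\ge L,\label{far}\\
\iint_{S_r}\omega&\le C\big(Lr+\sqrt{E_r}\big)&&\text{for }1\le r\le L .\label{near}
\end{align}
\end{lemma}

\begin{proof}
Let $w(z)=-U_z(0,z)$. Single integrals in $\mathrm dz$ are taken along the
axis. For smooth compactly supported $F$,
\begin{equation}\label{stokes}
\iint F\omega=\int Fw\dd z+\iint(U_\rho\partial_zF-U_z\partial_\rho F).
\end{equation}
Since $\dv U=0$,
\[
-U_z\omega=\tfrac12\partial_\rho(U_\rho^2-U_z^2)+\partial_z(U_zU_\rho)+mU_\rho^2/\rho .
\]
Test the first equation in \eqref{lamb} with $f$. With $v=\frac12y\cdot U$ we
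get
\begin{equation}\label{flux}
\begin{aligned}
&\iint\frac z2f\omega+\frac12\int fw^2\dd z+m\iint f\frac{U_\rho^2}\rho\\
&\quad=\int fH\dd z-\iint v\,\partial_\rho f+\iint(P+U_\rho^2)\partial_\rho f
+\iint(U_zU_\rho+\omega)\partial_zf .
\end{aligned}
\end{equation}
On the support of $\partial_\rho f$ we have $\rho\ge4r$ and $g=c_0$. Lemma
\ref{classical}(iv) with $t=r^{-2}$ therefore gives
\[
-\iint v\,\partial_\rho f\le\frac{c_0}2\int f\dd z+\frac{C(1+E_r)}r .
\]
As $H\le(\lambda-c_0)/2$, the first two terms on the right of \eqref{flux} add
up to at most $\frac12\lambda r\int\varphi^4+C(1+E_r)/r$.

The third term is at most $CE_r/r$. Indeed, $\rho^{-m}\partial_\rho f$ is a
rescaled test function on $\R^n$, and $R_iR_j$ maps test functions into $X_n$.

For the last term we use $|\partial_zf|^2\le Cr^{-2}f$ and
$|\partial_z^2f|^2\le Cr^{-4}f$. Young's inequality and \eqref{stokes} with
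$F=\partial_zf$ give
\begin{align*}
\iint U_zU_\rho\partial_zf&\le\iint f\frac{U_\rho^2}\rho+\frac C{r^2}\iint_{Q_r}\rho|U|^2,\\
\iint\omega\,\partial_zf&\le\frac14\int fw^2\dd z+\iint f\frac{U_\rho^2}\rho+\frac{C(1+E_r)}r .
\end{align*}
Since $m\ge4$, we arrive at
\begin{multline}\label{flux2}
\iint\frac zrf\omega+\frac1{2r}\Big(\int fw^2\dd z+\iint f\frac{U_\rho^2}\rho\Big)\\
\le\lambda\int\varphi^4+\frac{C(1+E_r)}{r^2}+\frac C{r^3}\iint_{Q_r}\rho|U|^2 .
\end{multline}

For $r\ge L$, apply Lemma \ref{axis} with $b=(L/r)^{2/N}$ and use $E_r\le C$.
This gives the first bound in \eqref{far}. For $r\le L$ take $b=1$. The right
side of \eqref{flux2} is then at most $C(\lambda+E_r/r^2)$, and \eqref{stokes}
yields
\[
\iint f\omega\le C\Big(r\int fw^2\dd z+r\iint f\frac{U_\rho^2}\rho\Big)^{1/2}
+C\sqrt{E_r}\le C\big(Lr+\sqrt{E_r}\big).
\]
This is \eqref{near}. Finally, $Q_r$ is covered by $S_{r/2}$, $S_r$, $S_{2r}$
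and $Q_r\cap\{\rho\ge2r\}$. The last set contributes at most $C\sqrt{E_r}$, by
\eqref{stokes}. This gives the second bound in \eqref{far}.
\end{proof}

\subsection{The truncated vorticity}
Let $\xi=\omega/\rho^m$, regarded as a function on $\R^n$ minus the axis. By
\eqref{vort},
\[
W\cdot\nabla\xi-\Delta\xi-\frac{2m}\rho\partial_\rho\xi
=\Big(\frac n2+\frac{2m(m-1)}{\rho^2}\Big)\xi .
\]
For $k>0$ put $\omega_k=\rho^m\min(\xi,k)$. Apply Kato's inequality to
$\min(\xi,k)$, and test with an axisymmetric $0\le F\in C_c^\infty(\R^n)$. We
obtain
\begin{equation}\label{steady}
\iint\omega_k(W\cdot\nabla F+\B F)
\le\iint_{\{\xi>k\}}\Big(\frac n2+\frac{2m(m-1)}{\rho^2}\Big)k\rho^mF .
\end{equation}
Here $F$ need not vanish on the axis. Indeed $0\le\min(\xi,k)\le k$, so a
cut-off at $\rho=\varepsilon$ produces an error $O(\varepsilon^{N-2})$.

Likewise, let $\omega(t)$ be the vorticity of $u(t)$, and let
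$\omega_k(t)=\min(\omega(t),k\rho^m)$. The function $\omega(t)/\rho^m$ solves
the same equation as $\xi$, with $\partial_t+u\cdot\nabla$ in place of
$W\cdot\nabla-\frac n2$. Hence, in the sense of distributions in $t>0$,
\begin{equation}\label{unsteady}
\frac{\mathrm d}{\mathrm dt}\iint\omega_k(t)F
\ge\iint\omega_k(t)\Big(u\cdot\nabla F+\B F-\frac{2m(m-1)}{\rho^2}F\Big).
\end{equation}
We also need two elementary bounds. If $0\le h\le k\rho^m$ is supported in
$Q_r$, then for any $V$,
\begin{equation}\label{elem}
\begin{gathered}
\iint h|V|\le\Big(k\iint h\Big)^{1/2}\Big(\iint_{Q_r}\rho^m|V|^2\Big)^{1/2},\\
\iint\frac h{\rho^2}\le C(kr)^{2/N}\Big(\iint h\Big)^{1-2/N}.
\end{gathered}
\end{equation}
The first is the Cauchy--Schwarz inequality. For the second, split the integral
at $\rho^N=(kr)^{-1}\iint h$.

Choose $C_1=C_1(n)$ so that $k_r:=C_1\lambda\theta^{-N}r^{-n}$ bounds
$\omega_0/\rho^m$ on $Q_r$. Note that $k_L=C_1L\delta^{-N}$. Put
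\[
\gamma_r=\iint_{S_r}(\omega-k_L\rho^m)_+ .
\]
From now on, sums over $r$ run over $r=1,2,4,\dots$

\begin{lemma}\label{excess}
We have $\sum_{r\le L}\gamma_r\le C\lambda$, and
$\gamma_r\le C\lambda\epsilon_r$ for $r\ge L$.
\end{lemma}

\begin{proof}
By \eqref{near} and \eqref{Er}, the sum is at most
$CL^2+C_\delta L^{1+1/n}\log L$. This is at most $C\lambda$ for
$L\ge L_0(\delta)$.

Let $r\ge L$. We use \eqref{unsteady} with $k=k_r$ and $F=(z/r)f_r$. For
$0<t\le1$, scaling, \eqref{far} and \eqref{Er} give
\[
\iint_{Q_r}\omega(t)\le C\lambda,\qquad
\iint_{Q_r}\rho^m|u(t)|^2\le C\lambda^2\theta^Nr^{n-2}.
\]
Also $|\nabla F|\le C/r$ and $|\B F|\le C\rho^{-2}$. By \eqref{elem}, the right
side of \eqref{unsteady} is at least
\[
-C\lambda^2r^{-2}-C\lambda(\theta r)^{-2}\ge-C\lambda(L/r)^2\ge-C\lambda\epsilon_r .
\]
As $t\to0$ we have $\iint\omega_k(t)F\to\iint\omega_0F=\lambda\int\varphi^4$,
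by Lemma \ref{classical}(ii) and \eqref{om0}. Hence
$\iint\omega_{k_r}F\ge\lambda(\int\varphi^4-C\epsilon_r)$. Subtracting this from
the first bound in \eqref{far} gives
$\iint F(\omega-k_r\rho^m)_+\le C\lambda\epsilon_r$. Finally, $k_r\le k_L$ and
$F\ge1$ on $S_r$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Let $F_0=\chi(\rho/z)(1-\chi(z))$ for $z>0$, and $F_0=0$ otherwise. This
function is supported in $\bigcup_rS_r$. Put
\[
k^*=C_1L=\delta^Nk_L,\qquad
\mathcal J=\iint\omega_{k^*}\,|W\cdot\nabla F_0+\B F_0| .
\]

\noindent\textbf{Step 1: a lower bound for $\mathcal J$.} Let
$k_L\le k\le k^*$. Use $F=F_0\chi(z/Z)$ in \eqref{steady} and let $Z\to\infty$.
By Lemma \ref{classical}(ii), $Z^2\omega_k(Z\,\cdot)\to\omega_0$ almost
everywhere, and boundedly on compact sets that avoid the origin. So, by
\eqref{om0},
\[
\iint\omega_kF_0\Big(-\frac z2\Big)\partial_z\big(\chi(z/Z)\big)\to\frac\lambda2 .
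\]
The other terms with a derivative of $\chi(z/Z)$ are $O(Z^{-2})$. Therefore
\[
\frac\lambda2-\mathcal J\le C\iint_{\{\xi>k\}}(1+\rho^{-2})k\rho^mF_0 .
\]
Integrate over $[k_L,k^*]$ against $\mathrm dk/k$, and observe that
\[
\int_{k_L}^{k^*}\rho^m\mathbf 1_{\{\xi>k\}}\dd k
\le\min\big((\omega-k_L\rho^m)_+,\ k^*\rho^m\big).
\]
With \eqref{elem} and Lemma \ref{excess} we get
\begin{align*}
\Big(\frac\lambda2-\mathcal J\Big)N\log\delta
&\le C\sum_r\Big(\gamma_r+(Lr)^{2/N}\gamma_r^{1-2/N}\Big)\\
&\le C\lambda\Big(1+\sum_{r\le L}(r/L)^{2/N}+\sum_{r>L}(L/r)^{2(N-4)/N^2}\Big)
\le C_2\lambda .
\end{align*}
The last series converges because $N\ge5$, and $C_2$ does not depend on
$\delta$. We now fix $\delta$ with $N\log\delta\ge4C_2$. Then
\begin{equation}\label{lower}
\mathcal J\ge L^2/4 .
\end{equation}

\noindent\textbf{Step 2: the region $z\lesssim L$.} On $S_1$ we have
$|W\cdot\nabla F_0+\B F_0|\le C(1+|U|)$. Splitting at $\rho^N=(I/L)^{1/2}$
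gives $\iint_{S_1}\omega_{k^*}\le C(LI)^{1/2}$. By \eqref{elem} and \eqref{Er},
the contribution of $S_1$ to $\mathcal J$ is at most
\[
C_\delta\big(L(LI)^{1/2}L^{2+2/n}\big)^{1/2}=C_\delta L^2\big(IL^{-1+4/n}\big)^{1/4}.
\]
For $z\ge2$ the function $F_0$ is homogeneous of degree zero, so
$W\cdot\nabla F_0=U\cdot\nabla F_0$. Its derivatives are supported in the sets
$T_r=\{r\le z\le2r,\ z\le\rho\le2z\}$, and on $T_r$
\begin{equation}\label{cone}
|W\cdot\nabla F_0+\B F_0|\le C(r^{-1}|U|+r^{-2}).
\end{equation}
By the definition of $I$, we have $\iint_{T_r}\omega\le CIr$. By \eqref{elem}
and \eqref{Er}, the sets $T_r$ with $r\le L$ contribute at most
\begin{align*}
C\sum_{r\le L}\Big((LIE_rr^{n-3})^{1/2}+\frac Ir\Big)
&\le C_\delta(LI)^{1/2}\sum_r\min\Big(L^{2+2/n}r^{n-3},\frac{L^3}r\Big)^{1/2}+CI\\
&\le C_\delta L^2\big(IL^{-1/n}\big)^{1/2}+CI .
\end{align*}
Here we used that the sum is dominated by the terms with $r\approx L^{1/n}$.

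\noindent\textbf{Step 3: the sets $T_r$ with $r>L$.} These sets stay away from
the axis, so two-dimensional estimates apply. For $0\le b\le1$ let
\[
D_b=\big[(1-b/2)r,(4+b)r\big]^2\supset T_r,\qquad X(b)=\iint_{D_b}|\nabla U|^2 .
\]
Norms in this step refer to $\mathrm d\rho\dd z$, which on $D_1$ is comparable
to $r^{-m}\dd y$. By \eqref{Er}, $\|U\|_{L^2(D_1)}\le C$. Let $b<b'\le1$. Split
$U\otimes U$ in the pressure formula into its parts inside and outside
$D_{b'}$. The $L^2$ bound for $\Ri$ and Ladyzhenskaya's inequality give
\[
\|\Phi\|_{L^2(D_{(b+b')/2})}\le C\|U\|_{L^4(D_{b'})}^2+C(b'-b)^{-n}
\le CX(b')^{1/2}+C(b'-b)^{-n}.
\]
Now test \eqref{Leray} with $U$ times a cut-off that equals one on $D_b$ and is
supported in $D_{(b+b')/2}$. We obtain
\[
X(b)\le\frac C{(b'-b)^2}+\frac C{b'-b}\|\Phi\|_{L^2(D_{(b+b')/2})}
\le\frac12X(b')+\frac C{(b'-b)^{n+1}} .
\]
Iterate along $b_i=1-\tau^i$, where $\tau<1$ and $\tau^{n+1}>\frac12$. This
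gives $X(0)\le C$. By \eqref{cone} and the Cauchy--Schwarz inequality, $T_r$
contributes at most $C/r$ to $\mathcal J$. The sum over $r>L$ is at most $C$.

\noindent\textbf{Step 4: conclusion.} Combining \eqref{lower} with Steps 2 and
3, we find
\[
\frac14\le C_\delta\Big(\big(IL^{-1+4/n}\big)^{1/4}+\big(IL^{-1/n}\big)^{1/2}
+(I+1)L^{-2}\Big).
\]
Since $1-\frac4n\ge\frac1n$, this forces $I\ge cL^{1/n}$ for large $L$.
Theorem \ref{thmB} now follows from \eqref{I}.\qed

\end{document}
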